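\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Optimality and uniqueness of the $D_4$ root system for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every convex body in $\R^4$ has kissing number at least $24$, even if only lattice packings are allowed. This is best possible, and it improves Swinnerton-Dyer's bound of $20$ from 1953. For all bodies sufficiently close to the ball, we show that the kissing number equals $24$ and that the $D_4$ root system is the unique optimal kissing configuration up to linear maps. For lattice packings we determine the sharp range, which is Banach--Mazur distance less than $2/\sqrt3$. We also show that $D_4$ uniquely minimizes all sufficiently steep Riesz energies, and we improve Swinnerton-Dyer's bound in every dimension $n\ge4$.
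\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subseteq\R^n$ be a convex body, and let $\|\cdot\|$ be the norm with unit ball $K-K$. The translates $K+x$ and $K+y$ have disjoint interiors when $\|x-y\|\ge1$, and they touch when equality holds. A kissing configuration for $K$ is therefore a set of unit vectors in this norm with mutual distances at least $1$. Its largest possible size is the kissing number, or Hadwiger number, $k(K)$. The lattice kissing number $k_L(K)\le k(K)$ is the largest number of minimal (shortest nonzero) vectors that a lattice can have in this norm. We write $|\cdot|$ for the Euclidean norm, and $d(K)$ for the Banach--Mazur distance from $K-K$ to the ball. This is the least $d$ such that $|x|\le\|x\|\le d|x|$ for all $x$ in suitable linear coordinates.

The $D_4$ root system $R$ consists of the $24$ vectors $(\pm e_i\pm e_j)/\sqrt2$ in $\R^4$ with $i<j$. Musin \cite{Musin} proved that it is an optimal kissing configuration for the ball. De Laat, Leijenhorst, and De Muinck Keizer \cite[Theorem 5.3]{LLM} proved the following, using an exact solution to the second level of the Lasserre hierarchy:
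\begin{equation}\label{eq:LLM}
\parbox{0.82\textwidth}{\emph{Any $24$ Euclidean unit vectors in $\R^4$ with mutual distances at least $1$ form the image of $R$ under an orthogonal map.}}
\end{equation}
They deduced that $R$ is an optimal spherical code.

In this paper, we extend these results from the ball to convex bodies. We show that \emph{every} convex body in $\R^4$ satisfies $k(K)\ge k_L(K)\ge24$, so the ball has the smallest kissing number in dimension four (Theorem~\ref{thm:all}). If $d(K)$ is close enough to $1$, then $k(K)=24$ and every optimal kissing configuration is a linear image of $R$. These configurations are then also optimal codes, and they are stable with a linear rate (Theorem~\ref{thm:near}). For lattice packings, optimality and uniqueness hold whenever $d(K)<2/\sqrt3$, and this constant is sharp (Theorem~\ref{thm:lattice}). No symmetry, smoothness, or strict convexity is assumed in any of these results.

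In 1953, Swinnerton-Dyer \cite{SD} proved that $k_L(K)\ge n(n+1)$ for every convex body in $\R^n$. The ball shows that this is the minimum of both $k$ and $k_L$ in dimensions two and three. In dimension four it leaves these minima between $20$ and $24$. In high dimensions $k(K)$ is exponentially large \cite{Talata,ABV}, but to our knowledge the bound for $k_L(K)$ has not been improved for general bodies in any dimension; see the survey \cite[Section 2.2]{Swanepoel}. We improve it to $n(n+1)+4$ for all $n\ge4$ (Theorem~\ref{thm:higher}). For recent work on a particular four-dimensional body, the cross-polytope, see \cite{LiZong,Miller}.

The lower bound $24$ does not follow by continuity, even near the ball. The roots form $12$ antipodal pairs, whereas quadratic forms on $\R^4$ have only $10$ coefficients. After a perturbation of the norm, two conditions thus remain to be met by rotating the lattice. We meet them with an argument of Borsuk--Ulam type, based on multiplication by a cube root of unity on $\CC^2$. Far from the ball we cannot prescribe which lattice vectors will be minimal. Our main technical contribution is an equivariant test map, built from all nearly minimal vectors, that cannot vanish unless there are $12$ pairs of them.

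The general scheme of test maps is standard \cite{Matousek}, and topological methods have been applied to other configurations in normed spaces, notably by Makeev and Netsvetaev \cite{Makeev,MN}. Expressing a positive definite matrix through the matrices $vv^\T$ of minimal vectors goes back to Voronoi's theory of perfect and eutactic forms. Kallus \cite{Kallus} used that theory to study lattice packings of nearly spherical bodies.

For uniqueness we need a rigidity lemma for $R$ that allows the norm to vary. It strengthens the infinitesimal jamming of $R$, which is due to Cohn, Jiao, Kumar, and Torquato \cite{CJKT}. Stability theorems for the $E_8$ and Leech kissing configurations were obtained by B\"or\"oczky and Glazyrin \cite{BG}.

Stability also has a consequence for the ball itself. Cohn, Conway, Elkies, and Kumar \cite{CCEK} showed that $R$ is a local minimum of the energy for every absolutely monotonic potential, but not a global minimum for $(1+t)^p$ with $p=8,\dots,13$. We show that it is the unique global minimum for $(1+t)^p$, and for the Riesz potential $(1-t)^{-p}$, once $p$ is large (Theorem~\ref{thm:energy}).

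The computer-assisted result \eqref{eq:LLM} is an input to Theorems~\ref{thm:near} and~\ref{thm:energy}. It enters through compactness, so we obtain no explicit constants in those two theorems. The other proofs do not depend on it. We do not know whether every convex body in $\R^4$ admits a linear image of $R$ as a kissing configuration, or whether uniqueness holds for every body with $k(K)=24$.

Section~\ref{sec:top} contains the topological argument and Section~\ref{sec:rigid} the rigidity argument. In Section~\ref{sec:mod2} we classify the sets of $24$ or more nearly minimal vectors in a Euclidean lattice of rank four. The main theorems are stated and proved in Section~\ref{sec:app}.

\section{Equivariant maps and minimal vectors}\label{sec:top}

We identify $\R^4$ with $\CC^2$. Put $\zeta=e^{2\pi i/3}$, let $\omega\in\SO(4)$ be multiplication by $\zeta$, and let $G$ be the group of order three generated by $\omega$. We let $\omega$ act on $\SO(4)$ by $O\mapsto O\omega^{-1}$, on real symmetric $4\times4$ matrices by $X\mapsto\omega X\omega^{-1}$, and on $\CC$ by multiplication by $\zeta$. Symmetric matrices carry the trace inner product, with norm $|\cdot|_F$.

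\subsection{A lemma of Borsuk--Ulam type}

\begin{lemma}\label{lem:BU}
Let $G$ act orthogonally on a Euclidean space $V$, and let $\Omega\subseteq V$ be an invariant convex body with $0$ in its interior. Let
\[
F=(F_1,F_2)\colon\SO(4)\times\Omega\to V\oplus\CC
\]
be continuous and equivariant, with $\langle F_1(O,X),X\rangle>0$ whenever $X\in\partial\Omega$. Then $F$ has a zero.
\end{lemma}

\begin{proof}
The action on $\SO(4)$ is free. Over $B=\SO(4)/G$ we thus have the vector bundle $E=(\SO(4)\times V)/G$, of rank $m=\dim V$, and the complex line bundle $\ell=(\SO(4)\times\CC)/G$. The bundle $E$ is orientable because $G$ has odd order. Let $\pi\colon Y\to B$ be the disk bundle $(\SO(4)\times\Omega)/G$, with boundary sphere bundle $\partial Y$. We use integral cohomology.

The map $F_1$ induces a map of pairs $(Y,\partial Y)\to(E,E\setminus B)$, where $B$ is identified with the zero section. By the boundary condition, straight lines give a homotopy of maps of pairs from this map to the inclusion. The pullback $u\in H^m(Y,\partial Y)$ of the Thom class of $E$ is therefore the Thom class of $(Y,\partial Y)$. By the Thom isomorphism \cite{MS}, the map $a\mapsto\pi^*a\smile u$ is injective on $H^2(B)$.

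Suppose $F$ has no zero. Then the open sets $U_i\subseteq Y$ on which $F_i\ne0$ cover $Y$, and $\partial Y\subseteq U_1$. The class $u$ comes from $H^m(Y,U_1)$. The map $F_2$ trivializes $\pi^*\ell$ over $U_2$, so $\pi^*c_1(\ell)$ comes from $H^2(Y,U_2)$. Their product then comes from $H^{m+2}(Y,U_1\cup U_2)=0$. Hence $c_1(\ell)=0$, and $\ell$ is trivial.

A nonvanishing section of $\ell$ gives an equivariant map from $\SO(4)$ to the unit circle. Since $\SO(4)$ has finite fundamental group, this map is $e^{2\pi i\theta}$ for a continuous real function $\theta$. The difference $\theta(O\omega^{-1})-\theta(O)$ lies in $\frac13+\Z$, so by connectedness it is a nonzero constant. But its sum over an orbit is zero, a contradiction.
\end{proof}

\subsection{General position}

Let $H$ be the space of $G$-invariant symmetric matrices. These are the Hermitian operators on $\CC^2$, so $\dim H=4$. The orthogonal complement $H^\perp$ in the symmetric matrices has dimension $6$ and consists of traceless matrices. The space $W=H^\perp\oplus\CC$ has real dimension $8$ and no nonzero invariant vector. We may thus view it as a complex vector space on which $\omega$ acts as the scalar $\zeta$.

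\begin{lemma}\label{lem:generic}
Fix $h_1,\dots,h_N\in H$. For almost every $(P,z_1,\dots,z_N)\in H\times W^N$, the vector $(P,0)\in H\oplus W$ is not a real linear combination of $11$ or fewer of the vectors $(h_j,\zeta^kz_j)$, where $1\le j\le N$ and $0\le k\le2$.
\end{lemma}

\begin{proof}
Fix a set of at most $11$ index pairs $(j,k)$, and consider real coefficients $a_{jk}$ supported on it. With $\mu_j=\sum_ka_{jk}\zeta^k$, the equations to be excluded are
\[
P=\sum_{j,k}a_{jk}h_j,\qquad\sum_j\mu_jz_j=0.
\]
If all $\mu_j$ vanish, then $a_{j0}=a_{j1}=a_{j2}$ for each $j$, so at most three values of $j$ contribute. Then $P$ lies in one of finitely many proper subspaces of $H$. If some $\mu_i\ne0$, then the equations express $(P,z_i)$ as a smooth function of the coefficients and the other $z_j$. In this case $(P,z_1,\dots,z_N)$ lies in the image of a smooth map whose domain has dimension at most $11+8(N-1)<4+8N$. In both cases the exceptional set has measure zero.
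\end{proof}

\subsection{The test map}

\begin{proposition}\label{prop:24}
For every norm on $\R^4$ there is a lattice with at least $24$ minimal vectors.
\end{proposition}

\begin{proof}
Scale the norm so that $|x|\le\|x\|$ for all $x$. The lattice $L=\Z[\zeta]^2$ is $G$-invariant, and its nonzero vectors satisfy $|v|\ge1$. For invertible $A$ put
\[
\lambda(A)=\min_{v\in L\setminus\{0\}}\|Av\|.
\]
This function is continuous. By Minkowski's theorem, $\lambda(A)\le c|\det A|^{1/4}$ for a constant $c$ depending only on the norm. Fix $0<\delta<4^{-4}$ with $4c^2\delta^{1/4}<1/8$.

Let $V$ be the space of traceless symmetric matrices. Let $\Omega$ be the set of $X\in V$ for which $Q=I/4+X$ is positive definite and $\det Q\ge\delta$. Since $\log\det$ is concave, $\Omega$ is an invariant convex body with $0$ in its interior. On its boundary we have $\det Q=\delta$. To $(O,X)\in\SO(4)\times\Omega$ we attach the matrix $A=OQ^{1/2}$. These matrices form a compact set $\mathcal A$ of invertible matrices, and the action of $\omega$ replaces $A$ by $A\omega^{-1}$.

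Let $\mathcal P$ be the set of pairs $\pm v$ of nonzero vectors in $L$ such that $\|Av\|\le2\lambda(A)$ for some $A\in\mathcal A$. It is finite and invariant, and $G$ acts freely on it because $\omega v\ne\pm v$. Choose representatives $\pm v_1,\dots,\pm v_N$ of the orbits, and write $v_jv_j^\T=h_j+y_j$ with $h_j\in H$ and $y_j\in H^\perp$. Choose $P\in H$ and $z_j=(y_j',b_j)\in W$ that satisfy the conclusion of Lemma~\ref{lem:generic} and
\[
\tr P=1,\qquad|P-I/4|_F\le\tfrac1{16},\qquad|y_j'-y_j|_F\le\tfrac1{16}.
\]
The trace condition can be arranged because the conclusion of the lemma is unaffected by rescaling $P$. For $v=\pm\omega^kv_j$ define
\[
M_v=\omega^k(h_j+y_j')\omega^{-k},\qquad b_v=\zeta^kb_j.
\]
Then $(M_v,b_v)$ is the element $(h_j,\zeta^kz_j)$ of $H\oplus W$. Moreover, $\tr M_v=|v|^2$ and $|M_v-vv^\T|_F\le1/16$.

Now fix $0<\tau\le1$. For $\pm v\in\mathcal P$ and $A\in\mathcal A$, let $w_v(A)$ be proportional to
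\[
\max\{0,\,(1+\tau)\lambda(A)-\|Av\|\},
\]
normalized so that $\sum w_v(A)|v|^2=1$. Here and below, sums run over the pairs in $\mathcal P$. Minimal vectors have positive weight, so the weights are well defined and continuous. They satisfy $\sum w_v(A)\le1$ and $w_{\omega v}(A\omega^{-1})=w_v(A)$. Hence
\[
F_1(O,X)=P-\sum w_v(A)M_v,\qquad F_2(O,X)=\sum w_v(A)b_v
\]
defines a continuous equivariant map to $V\oplus\CC$.

To check the boundary condition, let $X\in\partial\Omega$. Since $|Q|_F\le\tr Q=1$, we have $\langle P,Q\rangle\ge\frac14-\frac1{16}$. If $w_v(A)>0$, then
\[
\langle M_v,Q\rangle\le|Av|^2+\tfrac1{16}\le4\lambda(A)^2+\tfrac1{16}\le4c^2\delta^{1/4}+\tfrac1{16}<\tfrac3{16}.
\]
As $F_1$ is traceless, it follows that $\langle F_1(O,X),X\rangle=\langle F_1(O,X),Q\rangle>0$.

By Lemma~\ref{lem:BU} there is an $A_\tau\in\mathcal A$ with
\[
(P,0)=\sum w_v(A_\tau)\,(M_v,b_v).
\]
By the choice of $P$ and the $z_j$, at least $12$ of these weights are nonzero. So at least $12$ pairs in $\mathcal P$ satisfy $\|A_\tau v\|<(1+\tau)\lambda(A_\tau)$. Let $\tau\to0$ along a sequence for which the same $12$ pairs occur and $A_\tau$ converges to some $A\in\mathcal A$. These pairs give $24$ minimal vectors of $AL$.
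\end{proof}

\section{Rigidity under perturbation of the norm}\label{sec:rigid}

\subsection{The linearized problem}

Call an ordered pair of roots $(r,s)$ adjacent if $\langle r,s\rangle=1/2$, or equivalently if $r-s\in R$. Each root $r$ has eight neighbors, and their sum is $4r$. For a map $y\colon R\to\R^4$ and an adjacent pair $(r,s)$, put
\[
\varphi_{rs}(y)=\langle r-s,\;y_r-y_s-y_{r-s}\rangle.
\]
We call $y$ linear if it is the restriction of a linear map.

\begin{lemma}\label{lem:linear}
If $\varphi_{rs}(y)\ge0$ for all adjacent pairs, then $y$ is linear.
\end{lemma}

\begin{proof}
Summing over the adjacent pairs gives
\[
\sum_{(r,s)}\langle r-s,y_r-y_s\rangle=2\sum_r\langle8r-4r,y_r\rangle=8\sum_r\langle r,y_r\rangle.
\]
Each root equals $r-s$ for exactly eight adjacent pairs. Hence $\sum\varphi_{rs}(y)=0$, and all $\varphi_{rs}(y)$ vanish. These equations are preserved when $y_r$ is replaced by $y_{-r}$, so we may treat even and odd $y$ separately.

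Suppose $y$ is even. For $u=r-s$ we have $0=\varphi_{sr}(y)-\varphi_{rs}(y)=2\langle u,y_u\rangle$. Thus $y_u\perp u$ for every root $u$, and the equations become $\langle s,y_r\rangle+\langle r,y_s\rangle=0$. An adjacent pair lies in a regular hexagon of consecutive roots $r_0,\dots,r_5$, indexed modulo $6$. Orient its circumcircle, and let $t_i$ be the component of $y_{r_i}$ along the unit tangent at $r_i$. The equations give $t_{i+1}=t_i$, while evenness gives $t_{i+3}=-t_i$, so all $t_i$ vanish. Hence $y_r$ is orthogonal to all neighbors of $r$. These span $\R^4$, so $y=0$.

Suppose $y$ is odd. The equations then say that $y_a+y_b+y_c$ is orthogonal to $a$ whenever $a,b,c$ are roots with sum zero. Rescale the roots to $\pm e_i\pm e_j$. By oddness, there are vectors $p_{ij}\in\R^4$ such that
\[
y_{\alpha e_i+\beta e_j}=\alpha p_{ij}+\beta p_{ji}\qquad(i\ne j,\ \alpha,\beta=\pm1).
\]
For distinct $i,j,k$ and signs $\alpha,\beta,\gamma$, take $a=\alpha e_i-\beta e_j$, $b=\beta e_j-\gamma e_k$, and $c=\gamma e_k-\alpha e_i$. Then $y_a+y_b+y_c=\alpha f+\beta g+\gamma h$, where
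\[
f=p_{ij}-p_{ik},\qquad g=p_{jk}-p_{ji},\qquad h=p_{ki}-p_{kj}.
\]
Orthogonality to $a$ reads
\[
f_i-g_j+\alpha\beta(g_i-f_j)+\alpha\gamma h_i-\beta\gamma h_j=0.
\]
This holds for all signs, so $h_i=0$ and $f_i=g_j$.

The first identity shows that for $i\ne k$, the $i$th coordinate of $p_{kj}$ does not depend on $j$. The second shows that $\sigma_{ijk}=(p_{ij}-p_{ik})_i$ is invariant under cyclic permutations of the indices. It is also antisymmetric in $j$ and $k$, so it is alternating. By definition $\sigma_{ijk}+\sigma_{ikl}+\sigma_{ilj}=0$ for distinct $i,j,k,l$. For $i=1,2,3,4$ in turn, this gives
\begin{align*}
\sigma_{123}-\sigma_{124}+\sigma_{134}&=0,&-\sigma_{123}+\sigma_{124}+\sigma_{234}&=0,\\
\sigma_{123}+\sigma_{134}-\sigma_{234}&=0,&\sigma_{124}-\sigma_{134}+\sigma_{234}&=0.
\end{align*}
Combining these with coefficients $1,-1,1,2$ yields $3\sigma_{123}=0$, and by symmetry $\sigma=0$. Hence $p_{ij}$ does not depend on $j$, which means that $y$ is linear.
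\end{proof}

Write $|y|=\max_r|y_r|$. By Lemma~\ref{lem:linear}, homogeneity, and compactness, there is a constant $c_0>0$ such that
\begin{equation}\label{eq:coercive}
|y|\le c_0\max_{(r,s)}\bigl(-\varphi_{rs}(y)\bigr)
\end{equation}
for all $y$ in the orthogonal complement of the linear maps in $(\R^4)^R$.

\subsection{Nearby norms}

The next lemma replaces any smoothness assumption on the norm.

\begin{lemma}\label{lem:subgradient}
Let $0<\rho<1/2$, and suppose $|x|\le\|x\|\le(1+\rho^2)|x|$ for all $x$. If $|u|=1$ and $|x-u|,|x'-u|\le2\rho$, then
\[
\|x\|-\|x'\|\le\langle u,x-x'\rangle+6\rho|x-x'|.
\]
\end{lemma}

\begin{proof}
Choose a supporting functional $g$ at $x$, so that $\langle g,x\rangle=\|x\|$ and $\langle g,z\rangle\le\|z\|$ for all $z$. Then $|g|\le1+\rho^2$ and $\langle g,x/|x|\rangle\ge1$, which gives
\[
\bigl|g-x/|x|\bigr|^2\le(1+\rho^2)^2-1\le4\rho^2.
\]
Also $\bigl|x/|x|-u\bigr|\le4\rho$, so $|g-u|\le6\rho$. The lemma now follows from $\|x\|-\|x'\|\le\langle g,x-x'\rangle$.
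\end{proof}

\begin{proposition}\label{prop:local}
There is a $\rho>0$ with the following property. Suppose $|x|\le\|x\|\le(1+\rho^2)|x|$ for all $x$, and let $\eta\ge0$. Let $(x_r)_{r\in R}$ satisfy $\|x_r\|=1$, $|x_r-r|\le\rho$, and $\|x_r-x_s\|\ge1-\eta$ for all adjacent pairs. Then there is an invertible matrix $A$ with $|x_r-Ar|\le2c_0\eta$ for all $r$.
\end{proposition}

\begin{proof}
Write $x_r=Ar+y_r$, with $y$ orthogonal to the linear maps. Then $A-I$ is the orthogonal projection of $r\mapsto x_r-r$ onto the linear maps, so $A$ is invertible if $\rho$ is small. Let $(r,s)$ be adjacent and put $u=r-s$. Both $x_r-x_s$ and $x_u$ are within $2\rho$ of $u$, and their difference is $y_r-y_s-y_u$. By Lemma~\ref{lem:subgradient},
\[
-\eta\le\|x_r-x_s\|-\|x_u\|\le\varphi_{rs}(y)+18\rho|y|.
\]
Now \eqref{eq:coercive} gives $|y|\le c_0(\eta+18\rho|y|)$. If $36c_0\rho\le1$, then $|y|\le2c_0\eta$.
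\end{proof}

\section{Short vectors modulo two}\label{sec:mod2}

Reduction modulo two is a classical way to count minimal vectors, used by Minkowski and, in the Euclidean case, by Watson \cite{Watson}. Here we apply it to a shell of nearly minimal vectors.

\begin{proposition}\label{prop:shell}
Let $\Lambda\subseteq\R^4$ be a lattice whose nonzero vectors satisfy $|v|\ge1$, and let $S=\{v\in\Lambda:0<|v|^2<4/3\}$. If $S$ has at least $24$ elements, then it is a linear image of $R$.
\end{proposition}

\begin{proof}
Write $\bar v$ for the class of $v$ in $\Lambda/2\Lambda\cong\mathbb F_2^4$. No element of $S$ has class zero. If $u,v\in S$ have the same class, then the squared lengths of the two lattice vectors $(u\pm v)/2$ sum to less than $2$, so $u=\pm v$. The image $\bar S$ thus has at least $12$ elements, each with a lift to $S$ that is unique up to sign.

If $u,v,w\in S$ and $\bar u+\bar v=\bar w$, then the squared lengths of the four lattice vectors $(u\pm v\pm w)/2$ sum to $|u|^2+|v|^2+|w|^2<4$. One of them must be zero, so
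\begin{equation}\label{eq:triple}
w=\pm u\pm v.
\end{equation}
We use this rule repeatedly, together with the fact that vectors with independent classes are linearly independent.

We claim that $\bar S$ does not contain all seven nonzero vectors of a hyperplane. Otherwise, lift a basis of the hyperplane to $u,v,w\in S$, with signs chosen so that $u+v,u+w\in S$. Up to sign, the lift of $\bar u+\bar v+\bar w$ has both the forms $(u+v)\pm w$ and $(u+w)\pm v$, so it is $u+v+w$. The lift of $\bar v+\bar w$ has both the forms $v\pm w$ and $(u+v)\pm(u+w)$, so it is $v-w$. But then $u$, $v-w$, and $u+v+w$ violate \eqref{eq:triple}.

The nonzero classes outside $\bar S$ therefore meet every hyperplane, and there are at most three of them. If they were independent, some linear form would equal $1$ on all of them, and its kernel would contradict the claim. So they are the nonzero vectors of a two-dimensional subspace $U$. Hence $\bar S=\mathbb F_2^4\setminus U$, and $S$ has exactly $24$ elements.

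Choose $\alpha_1,\alpha_2,\alpha_3\in S$ with distinct classes in one coset of $U$, and choose $\alpha_0\in S$ with class in a different coset. The four classes form a basis. After changing signs we may assume that $\alpha_0+\alpha_i\in S$ for $i=1,2,3$. Comparing two applications of \eqref{eq:triple} as above shows first that $\alpha_0+\alpha_i+\alpha_j\in S$ for $1\le i<j\le3$, and then that $\alpha_0+\alpha_1+\alpha_2+\alpha_3\in S$. Finally, up to sign, the lift of $\bar\alpha_1+\bar\alpha_2+\bar\alpha_3$ has both the forms
\[
(\alpha_0+\alpha_1)\pm(\alpha_0+\alpha_2+\alpha_3)\quad\text{and}\quad(\alpha_0+\alpha_2)\pm(\alpha_0+\alpha_1+\alpha_3),
\]
so it is $2\alpha_0+\alpha_1+\alpha_2+\alpha_3$. The twelve vectors we have listed are the positive roots of $D_4$, written in terms of simple roots.
\end{proof}

\section{Applications to kissing configurations}\label{sec:app}

\subsection{The smallest kissing number in dimension four}

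\begin{theorem}\label{thm:all}
Every convex body $K\subseteq\R^4$ satisfies $k(K)\ge k_L(K)\ge24$. The minimum of both $k$ and $k_L$ over all convex bodies in $\R^4$ is $24$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:24} to the norm with unit ball $K-K$. The ball has kissing number $24$ by \cite{Musin}, so both bounds are attained.
\end{proof}

\subsection{Optimality and uniqueness near the ball}

In the next theorem, lengths and distances are measured in the norm with unit ball $K-K$. For the ball, parts (1) and (2) are the main results of \cite{LLM}.

\begin{theorem}\label{thm:near}
There are constants $\varepsilon,c>0$ such that the following holds for every convex body $K\subseteq\R^4$ with $d(K)\le1+\varepsilon$.
\begin{enumerate}
\item We have $k(K)=24$, and every optimal kissing configuration is a linear image of the $D_4$ root system.
\item The largest possible minimal distance among $24$ unit vectors is $1$.
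\item Any $24$ unit vectors with mutual distances at least $1-\eta$, where $0\le\eta\le\varepsilon$, can be labeled $(x_r)_{r\in R}$ so that $\|x_r-Ar\|\le c\eta$ for some invertible matrix $A$ and all $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (3). Take $\rho$ from Proposition~\ref{prop:local}, and choose coordinates in which $|x|\le\|x\|\le(1+\varepsilon)|x|$. We claim that if $\varepsilon\le\rho^2$ is small enough, then after an orthogonal change of coordinates the vectors can be labeled so that $|x_r-r|\le\rho$. Otherwise there is a sequence of counterexamples with $\varepsilon\to0$. A subsequence converges to $24$ Euclidean unit vectors with mutual distances at least $1$. By \eqref{eq:LLM} the limit is an orthogonal image of $R$, which is a contradiction. Proposition~\ref{prop:local} now gives (3) with $c=4c_0$.

Taking $\eta=0$ shows that every kissing configuration of size $24$ is a linear image of $R$. Such a configuration exists by Theorem~\ref{thm:all}. If there were one of size $25$, then each of its $24$-element subsets would have sum zero, which is impossible for distinct vectors. This proves (1).

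For (2), note that $24$ unit vectors with mutual distances at least $1$ form a set $AR$. For an adjacent pair $(r,s)$, the difference $Ar-As$ again belongs to $AR$, so it has length exactly $1$.
\end{proof}

For lattice packings we can determine the exact range.

\begin{theorem}\label{thm:lattice}
Let $K\subseteq\R^4$ be a convex body with $d(K)<2/\sqrt3$. Then $k_L(K)=24$, and in every lattice attaining this number the minimal vectors form a linear image of the $D_4$ root system. There is a convex body with $d(K)=2/\sqrt3$ and $k_L(K)\ge26$.
\end{theorem}

\begin{proof}
Choose coordinates with $|x|\le\|x\|\le d|x|$, where $d=d(K)$. By Theorem~\ref{thm:all} there is a lattice with at least $24$ minimal vectors. Scale any such lattice so that its minimum in the norm $\|\cdot\|$ is $d$. Then all its nonzero vectors satisfy $|v|\ge1$, and the minimal ones satisfy $|v|^2\le d^2<4/3$. Proposition~\ref{prop:shell} gives the first assertion.

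For the example, take the lattice of integer vectors with even coordinate sum, and put
\[
q(x)=\tfrac14x_1^2+\tfrac12(x_2^2+x_3^2+x_4^2).
\]
Exactly $26$ nonzero lattice vectors satisfy $q\le1$. With $2\le j,k\le4$ and $j\ne k$, they are the $12$ vectors $\pm e_1\pm e_j$, where $q=3/4$, and the $14$ vectors $\pm e_j\pm e_k$ and $\pm2e_1$, where $q=1$. Let $M$ be the convex hull of these vectors and the ellipsoid $\{q\le3/4\}$.

Since $M\subseteq\{q\le1\}$, it contains no other nonzero lattice vector, and the $14$ vectors lie on its boundary. The functional $(x_1+2x_j)/3$ is at most $1$ on the ellipsoid and on all $26$ vectors, and it equals $1$ at $e_1+e_j$. By symmetry, the $12$ vectors also lie on the boundary. Thus $K=M/2$ satisfies $k_L(K)\ge26$ and $d(K)\le2/\sqrt3$. The first assertion forces $d(K)=2/\sqrt3$.
\end{proof}

\subsection{Energy minimization}

For a finite subset $C$ of the Euclidean sphere $S^3$, let $E_f(C)$ be the sum of $f(\langle x,y\rangle)$ over ordered pairs of distinct points in $C$.

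\begin{theorem}\label{thm:energy}
There is a $p_0$ such that for all $p\ge p_0$, and for both $f(t)=(1-t)^{-p}$ and $f(t)=(1+t)^p$, the $D_4$ root system is the unique minimizer of $E_f$ among $24$-point subsets of $S^3$, up to isometry.
\end{theorem}

\begin{proof}
All implied constants below are absolute. Take $p\ge3$, so that $f$ and its first three derivatives are nonnegative. Suppose $C$ has $24$ points and $E_f(C)\le E_f(R)$. Let $1/2+\eta$ be the largest inner product between distinct points of $C$. Then $\eta\ge0$ by Theorem~\ref{thm:near}(2). From $2f(1/2+\eta)\le24\cdot23\,f(1/2)$ we get $\eta=O(1/p)$.

For large $p$, Theorem~\ref{thm:near}(3) labels $C$ so that $x_r=Ar+O(\eta)$. In particular $|Ar|=1+O(\eta)$ for all roots. The matrices $rr^\T$ span the symmetric matrices, so $A^\T A=I+O(\eta)$. After applying an isometry we thus have $x_r=r+y_r$ with $y_r=O(\eta)$. Put
\[
\Delta_{rs}=\langle x_r,x_s\rangle-\langle r,s\rangle=\langle r,y_s\rangle+\langle s,y_r\rangle+O(\eta^2).
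\]
Fix $t\in\{-1,-1/2,0,1/2\}$. The roots $s$ with $\langle r,s\rangle=t$ sum to a multiple of $r$, and $\langle r,y_r\rangle=-|y_r|^2/2$. Hence the sum of $\Delta_{rs}$ over all pairs with $\langle r,s\rangle=t$ is $O(\eta^2)$.

Now expand each term of $E_f(C)$ to first order around $\langle r,s\rangle$. The first-order terms sum to $O(f'(1/2)\eta^2)$, and all remainders are nonnegative by convexity. For large $p$, a pair attaining the inner product $1/2+\eta$ is adjacent, so its remainder is at least $f''(1/2)\eta^2/2$. Therefore
\[
0\ge E_f(C)-E_f(R)\ge\bigl(\tfrac12f''(1/2)-O(f'(1/2))\bigr)\eta^2.
\]
The ratio $f''(1/2)/f'(1/2)$ tends to infinity with $p$. For large $p$ this forces $\eta=0$, and then $C$ is isometric to $R$.
\end{proof}

\subsection{New bound in higher dimensions}

The gain in dimension four carries over to higher dimensions by stacking layers.

\begin{theorem}\label{thm:higher}
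For $n\ge4$, every convex body $K\subseteq\R^n$ satisfies $k_L(K)\ge n(n+1)+4$.
\end{theorem}

\begin{proof}
The case $n=4$ is Theorem~\ref{thm:all}. Let $n>4$. By induction, the hyperplane $x_n=0$ contains a lattice $\Lambda$ of rank $n-1$, with minimum $1$ and at least $(n-1)n+4$ minimal vectors. It suffices to extend $\Lambda$ to a lattice of rank $n$ with the same minimum and $2n$ further minimal vectors.

For $j\ge1$, consider the strictly convex norm $N_j(x)=\|x\|+|x|/j$. Call $v$ admissible for $N_j$ if $v_n>0$ and $N_j(kv+u)\ge1$ for all integers $k\ge1$ and all $u\in\Lambda$. In that case $\Lambda+\Z v$ has minimum at least $1$ in the norm $N_1$. By Minkowski's theorem, $v_n$ is then bounded below by a positive constant independent of $j$. On the other hand, every $v$ with $v_n$ large is admissible for all $j$. Admissibility is invariant under translation by $\Lambda$. So there is an admissible vector $v^{(j)}$ with least last coordinate, and we may choose all the $v^{(j)}$ in one bounded set.

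We claim that $N_j(kv^{(j)}+u)=1$ for at least $n$ pairs $(k,u)$. Otherwise, choose a supporting hyperplane of the unit ball of $N_j$ at each of these points. There is a vector $w\ne0$ parallel to all of them, and we may assume $w_n\le0$. By strict convexity, $v^{(j)}+tw$ satisfies all the constraints strictly for small $t>0$. Only finitely many constraints are relevant near this vector, so its last coordinate can be lowered further. This contradicts the choice of $v^{(j)}$.

The pairs $(k,u)$ in question lie in a finite set independent of $j$. Pass to a subsequence along which the same $n$ pairs occur and $v^{(j)}$ converges to some $v$. Then $\Lambda+\Z v$ has minimum $1$ in the norm $\|\cdot\|$, and the vectors $\pm(kv+u)$ are $2n$ further minimal vectors.
\end{proof}

\end{document}
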